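# Vortex reconnection, birth and death rates for a random wavefield with an arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

*Abstract*

The vortex lines of a moving complex wavefield change their topology by reconnection, and by the birth and death of small loops. Hannay found the mean rates $R$, $B$, $D$ of these events per unit volume for Gaussian fields with isotropic statistics. Here they are found without isotropy, by fixing the phase of the field instead of the axes. The results are $R=3\lambda(1+\Phi)/4\pi^2$ and $B=D=3\lambda\Phi/8\pi^2$. In these, $\lambda^2$ is the determinant of the covariance matrix of wavevector and frequency, and $\Phi$ is an explicit integral involving only wavevector moments up to the fourth. Thus $R-B-D=3\lambda/4\pi^2$ for every spectrum. The isotropic bound $(B+D)/R\ge 1-5/(3\sqrt3)$ is shown to fail in general, but a smaller positive bound holds for all spectra. In two dimensions the exact rate of pair births plus deaths is found, together with its optimal lower bound $2\lambda/\pi^3$. This bound is attained only when the wavevectors lie, with equal power, at the corners of a parallelogram.

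## 1. *Introduction*

The zeros of a complex wavefield $\psi=f+ig$, its vortices, are points in the plane and curves in space. Their topology changes only at an *event*: a zero of $\psi$ at which the spatial gradients $\nabla f$ and $\nabla g$ are linearly dependent. In the plane, a generic event creates or destroys a pair of points. In space it is the birth of a loop, a reconnection, or the death of a loop [Berry and Dennis 2007]. In $d$ space dimensions, an event is a critical point of the time $t$ on the surface swept out by the vortices in spacetime, and it has a Morse index $j=0,\dots,d-1$. Births have $j=0$, deaths have $j=d-1$, and the reconnections of three dimensions have $j=1$.

The field considered is a Gaussian superposition of plane waves in $d\ge2$ dimensions,

$$\psi(\mathbf r,t)=\int e^{i(k\cdot\mathbf r-\omega t)}\,(d\eta'+i\,d\eta).\tag{1}$$

Its normalized power spectrum is a probability measure $\mu$ on the pairs $(k,\omega)$. Over-bars denote averages over $\mu$, and angle brackets denote ensemble averages. The real white noises $\eta,\eta'$ are independent. Each assigns to a real function $\phi(k,\omega)$ a centred Gaussian variable, linear in $\phi$, with $\langle\eta(\phi)^2\rangle=\overline{\phi^2}=\|\phi\|^2$.

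It is assumed only that $\mu$ has finite eighth moments, which makes the field smooth enough, and that the wavevectors do not all lie in one hyperplane. The spectrum may be discrete or continuous, and may obey any dispersion relation or none. Every rate turns out to be proportional to

$$\lambda=\sqrt{\det\Lambda},\qquad \Lambda=\text{the covariance matrix of }(k_1,\dots,k_d,\omega)\text{ under }\mu.\tag{2}$$

Static vortex statistics go back to [Berry and Dennis 2000], with a rigorous treatment in [Azaïs, León and Wschebor 2011]. Event rates were obtained by [Hannay 2017] for isotropic spectra in two and three dimensions, and were used as a numerical benchmark by [Taylor 2017]. Hannay's 'axis fixing' method depends on isotropy. It gave $1-5/(3\sqrt3)\le(B+D)/R<1$. In related work, [Gayet and Welschinger 2015] counted critical points by index on random algebraic submanifolds. Mean Euler characteristics of zero sets with independent, identically distributed components are treated in [Adler and Taylor 2007, Letendre 2016]. The fields $f$ and $g$ here are in general correlated.

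The symmetry used below, in place of isotropy, is one that every field (1) has: invariance under $\psi\to e^{i\theta}\psi$. Section 2 derives from it a formula for the rates in any dimension (Theorem 1), and then evaluates and optimally bounds the rate in the plane (Theorem 2). Section 3 gives the three rates in space (Theorem 3). Section 4 examines the range of $(B+D)/R$ (Theorem 4), whose exact lower end is left undetermined. Checks follow in section 5.

## 2. *Two dimensions: phase fixing, and the births and deaths of vortex pairs*

The starting average has the same form in all dimensions, so it is given once for general $d$. At an event the gradients are parallel, so a constant change of phase makes $\nabla g$ vanish. The required phase is uniformly distributed over an interval of length $\pi$. The total rate of events per unit volume is then

$$\Omega=\pi\left\langle\delta(f)\,\delta(g)\,\delta(\nabla g)\;|g_t|\;\big|\nabla f^{T}\operatorname{adj}(\nabla\nabla g)\,\nabla f\big|\right\rangle,\tag{3}$$

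where adj is the adjugate matrix. This is justified in appendix B.

From now on $k$ denotes the *standardized* wavevector, shifted and linearly transformed so that $\overline k=0$ and $\overline{kk^T}=I$ (appendix A). With $v=(1,k)$, define a symmetric Gaussian matrix of size $d+1$,

$$M=\eta(vv^T-I)=\begin{pmatrix}0&u^T\\u&H\end{pmatrix},\qquad u=\eta(k),\quad H=\eta(kk^T-I).\tag{4}$$

The vector $u$ is standard normal. If $H_\perp$ is the restriction of the quadratic form $H$ to the hyperplane perpendicular to $u$, then

$$X\equiv\det M=-u^T\operatorname{adj}(H)\,u=-|u|^2\det H_\perp.\tag{5}$$

**Theorem 1.** *Almost surely every event is a nondegenerate critical point of $t$ on the zero set of $\psi$. Events of index $j$ occur at the mean rate per unit volume*

$$\Omega_j=\frac{\lambda}{(2\pi)^{(d+1)/2}}\left\langle |X|\;\mathbf 1\{H_\perp\text{ has }j\text{ negative eigenvalues}\}\right\rangle.\tag{6}$$

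*Moreover $\Omega_j=\Omega_{d-1-j}$, and for odd $d$*

$$\sum_j(-1)^j\Omega_j=(-1)^{(d-1)/2}\,\frac{d!!\;\lambda}{(2\pi)^{(d+1)/2}}.\tag{7}$$

The first assertion and (6) are proved in appendix B. The symmetry holds because $M$ and $-M$ have the same distribution. Equation (7) is proved in section 3.

To evaluate (6), write $u=\ell n$ with $|n|=1$. Let $k_n=k\cdot n$, and let $k_\perp$ be the part of $k$ perpendicular to $n$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ that removes the components along $1,k_1,\dots,k_d$. Then $H=\sum_i u_i\,\overline{k_i\,kk^T}+\eta(\Pi\,kk^T)$, and the last term is independent of $u$. Hence, given $n$,

$$H_\perp=\ell\,\overline{k_n\,k_\perp k_\perp^T}+\eta(\Pi\,k_\perp k_\perp^T).\tag{8}$$

The direction $n$ is uniformly distributed, and the average over it is written $\operatorname{av}$.

Now take $d=2$, with $e=(\cos\theta,\sin\theta)$, $n=(-\sin\theta,\cos\theta)$ and $k_e=k\cdot e$. Then (8) is a normal variable of mean $\ell m$ and variance $\sigma^2$, where

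$$m(\theta)=\overline{k_nk_e^2},\qquad \sigma(\theta)^2=\|\Pi k_e^2\|^2=\overline{k_e^4}-1-\big(\overline{k_e^3}\big)^2-m^2.$$

**Theorem 2.** *In two dimensions pair births and pair deaths are equally frequent. Their combined rate per unit area is*

$$\Omega=\frac{\lambda}{\pi^2}\operatorname{av}F,\qquad F=\sigma+\frac32\,m\arctan\frac m\sigma+\frac{m^2\sigma}{2(m^2+\sigma^2)},\tag{9}$$

*with $F=3\pi|m|/4$ when $\sigma=0$. For every spectrum*

$$\Omega\ge 2\lambda/\pi^3.\tag{10}$$

*If $\lambda>0$, equality holds exactly when the wavevector is uniformly distributed on the four corners of a parallelogram.*

*Proof.* Let $h(\ell)$ be the mean modulus of the normal variable (8). Then $h(0)=\sigma\sqrt{2/\pi}$ and $h'(\ell)=m\operatorname{erf}(\ell m/(\sigma\sqrt2))$. The length $\ell$ has density $\ell e^{-\ell^2/2}$, so the mean of $|X|$ given $n$ is

$$\int_0^\infty\ell^3e^{-\ell^2/2}h\,d\ell=2h(0)+\int_0^\infty(\ell^2+2)e^{-\ell^2/2}h'\,d\ell=2\sqrt{2/\pi}\;F.$$

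The last step uses $\int_0^\infty e^{-s\ell^2/2}\operatorname{erf}(b\ell/\sqrt2)\,d\ell=\sqrt{2/(\pi s)}\arctan(b/\sqrt s)$ and its $s$ derivative at $s=1$. With (6) this gives (9).

For the bound, put $c=\sigma/\sqrt{\sigma^2+m^2}$. Dropping the last term of $F$ and using $\arctan b\ge b/\sqrt{1+b^2}$ for $b\geq0$,

$$F^2\ge\sigma^2+m^2\left(3c+\tfrac94(1-c^2)\right)\ge\sigma^2+\tfrac94m^2.$$

By convexity of the Euclidean norm,

$$(\operatorname{av}F)^2\ge(\operatorname{av}\sigma)^2+\tfrac94(\operatorname{av}|m|)^2.\tag{11}$$

The two terms are now bounded separately. Put $\zeta=k_x+ik_y$, $a=\overline{\zeta^3}$ and $b=\overline{|\zeta|^2\zeta}$, and let $V$ be the variance of $|\zeta|^2$. Then $m=\frac14\operatorname{Im}(ae^{-3i\theta}+be^{-i\theta})$. Averaging over the angles $\theta$, $\theta\pm2\pi/3$ removes $b$, so

$$\operatorname{av}|m|\ge\tfrac14\operatorname{av}|\operatorname{Im}(ae^{-3i\theta})|=|a|/2\pi.\tag{12}$$

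Next let $\rho=\|\Pi\zeta^2\|$. The functions $1,\zeta,\zeta^*$ are orthogonal, with squared norms $1,2,2$, and $\overline{\zeta^2}=0$. Bessel's inequality, applied to $|\zeta|^2-2$, gives $|b|^2\le V$. Therefore

$$\rho^2=4+V-\tfrac12|a|^2-\tfrac12|b|^2\ge4+\tfrac12V-\tfrac12|a|^2.\tag{13}$$

Since $k_e^2-k_n^2=\operatorname{Re}(e^{-2i\theta}\zeta^2)$, there are $\tau\in[0,1]$ and $\theta_0$ such that, with $\vartheta=2\theta-\theta_0$,

$$\begin{aligned}\sigma(\theta)+\sigma(\theta+\tfrac\pi2)&\ge\|\operatorname{Re}(e^{-2i\theta}\Pi\zeta^2)\|=\rho\sqrt{\tau\cos^2\vartheta+(1-\tau)\sin^2\vartheta}\\&\ge\rho\left(\tau|\cos\vartheta|+(1-\tau)|\sin\vartheta|\right).\end{aligned}\tag{14}$$

Thus $\operatorname{av}\sigma\ge\rho/\pi$. Combining this with (11)–(13),

$$\pi^2(\operatorname{av}F)^2\ge4+\tfrac12V+\tfrac1{16}|a|^2\ge4,$$

which is (10).

Equality requires $V=0$ and $a=0$, so that $|\zeta|^2=2$ and $\Pi\zeta^2=\zeta^2$. It also requires $\tau=0$ or $1$ in (14), which confines $\zeta^2$ to a line through the origin. So $\zeta$ lies on the corners of a square, and $\overline\zeta=\overline{\zeta^2}=0$ forces equal weights. Conversely, for $k=(\pm1,\pm1)$ one has $m=0$ and $\sigma=|\sin2\theta|$, giving equality. Undoing the standardization turns the square into an arbitrary parallelogram. ∎

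The square is the 'Cilleruelo measure', which is also extremal for several nodal statistics of real monochromatic waves; see [Kurlberg and Wigman 2018].

## 3. *Three dimensions: vortex births, deaths and reconnections*

Write $Y_\pm=\max(\pm Y,0)$. By (5), reconnections have $X>0$, while births and deaths have $X<0$. So (6) reads

$$R=\frac{\lambda}{4\pi^2}\langle X_+\rangle,\qquad B=D=\frac{\lambda}{8\pi^2}\langle X_-\rangle.\tag{15}$$

It suffices to find $\langle X\rangle$ and $\langle|X|\rangle$.

For each direction $n$, take right-handed orthonormal components $k_1,k_2,k_n$, and define

$$\xi=\left(\tfrac12(k_1^2-k_2^2),\;k_1k_2,\;\tfrac12(k_1^2+k_2^2)\right)^T,\qquad J=\operatorname{diag}(1,1,-1).$$

Two $3\times3$ matrices and two polynomials are formed from the moments of the spectrum:

$$\Sigma_1=\overline{\xi\xi^T}-\overline\xi\;\overline\xi^{\,T}-\sum_{i=1}^2\overline{k_i\xi}\;\overline{k_i\xi}^{\,T},\qquad\Sigma_0=\Sigma_1-\overline{k_n\xi}\;\overline{k_n\xi}^{\,T},\qquad p_j(s)=\det(I-isJ\Sigma_j).$$

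**Theorem 3.** *In three dimensions, for every spectrum,*

$$R=\frac{3\lambda}{4\pi^2}(1+\Phi),\qquad B=D=\frac{3\lambda}{8\pi^2}\,\Phi,\qquad R-B-D=\frac{3\lambda}{4\pi^2},\tag{16}$$

*where*

$$1+2\Phi=\frac4\pi\operatorname{av}\int_0^\infty\left(1-\operatorname{Re}\frac{p_0(s)^2}{p_1(s)^{5/2}}\right)\frac{ds}{s^2}.\tag{17}$$

*The root is continued from $p_1(0)^{1/2}=1$.*

*Proof.* The mean of $X$ is found for any odd $d$, by a cancellation familiar from [Adler and Taylor 2007]. From (4),

$$\langle M_{ij}M_{lm}\rangle=\overline{v_iv_jv_lv_m}-\delta_{ij}\delta_{lm}.$$

Expand $\det M$ over permutations and apply Wick's theorem, which pairs the rows in $d!!$ ways. For paired rows $i,l$, the fourth moment is symmetric in the column indices $j,m$. Every term containing it therefore cancels against the term with those two columns exchanged. Only the Kronecker deltas survive, giving

$$\langle X\rangle=(-1)^{(d+1)/2}\,d!!.\tag{18}$$

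With (5) and (6) this proves (7). For $d=3$ it gives $\langle X\rangle=3$, and (16) follows from (15) with $\Phi=\langle X_-\rangle/3$.

It remains to evaluate $\langle|X|\rangle=3(1+2\Phi)$. In three dimensions the density of $\ell$ is $\ell^2$ times the density of the modulus of a standard normal variable. Also, a $2\times2$ determinant is an even function of its matrix. So $\ell$ in (8) can be replaced by the standard normal variable $Z=\eta(k_n)$, at the cost of a weight $Z^2$. Together with the factor $\ell^2$ in (5), this gives

$$\langle X_\pm\rangle=\operatorname{av}\langle Z^4Q_\pm\rangle,\qquad Q=-\det\eta(\Pi_nk_\perp k_\perp^T)=\eta(\Pi_n\xi)^TJ\,\eta(\Pi_n\xi).\tag{19}$$

Here $\Pi_n$ removes only the components along $1,k_1,k_2$. The vector $\eta(\Pi_n\xi)$ has covariance $\Sigma_1$, and its covariance given $Z$ is $\Sigma_0$.

The matrix $\Sigma_1^{1/2}J\Sigma_1^{1/2}$ has at most two positive eigenvalues and at most one negative one. Write its eigenvalues as $(q_1,q_2,q_3)=(\alpha,\beta,-\gamma)$, with $\alpha,\beta,\gamma\ge0$. In terms of independent standard normal variables $x_1,\dots,x_4$,

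$$Q=\alpha x_1^2+\beta x_2^2-\gamma x_3^2,\qquad Z=\sum_{j=1}^4a_jx_j,\qquad\sum_{j=1}^4a_j^2=1.\tag{20}$$

Then $p_1=\prod_j(1-isq_j)$, and Gaussian integration gives

$$\langle Z^4e^{isQ/2}\rangle=3p_1^{-1/2}\Big(a_4^2+\sum_{j=1}^3\frac{a_j^2}{1-isq_j}\Big)^2.$$

Conditioning on $Z$ changes the covariance of $(x_1,x_2,x_3)$ from $I$ to $I-aa^T$, where $a=(a_1,a_2,a_3)$. By the formula for the determinant of a rank-one perturbation, the bracket above equals $p_0/p_1$. Substituting in $|Q|=\frac4\pi\int_0^\infty(1-\cos\frac12sQ)\,ds/s^2$ gives (17). ∎

So reconnections outnumber births and deaths together whenever $\lambda>0$, and the excess depends only on second moments. If $\lambda=0$, the frequency is an affine function of the wavevector, the vortex pattern translates rigidly, and all rates vanish. The ratio $(B+D)/R=\Phi/(1+\Phi)$ does not depend on the frequencies at all, and is unchanged by invertible affine maps of the wavevectors.

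When the third moments of $k$ vanish, $Z$ is independent of $Q$ and $p_0=p_1$. Then

$$\Phi=\operatorname{av}\langle Q_-\rangle=\operatorname{av}\frac2\pi\int_0^\gamma\frac{s^{3/2}\,ds}{\sqrt{(\gamma-s)(\alpha+s)(\beta+s)}}.\tag{21}$$

To see this, use $Q_-=\frac1{2\pi i}\int e^{-tQ}\,dt/t^2$ on a vertical line with $0<\operatorname{Re}t<1/(2\gamma)$. The mean of $e^{-tQ}$ is $[(1+2t\alpha)(1+2t\beta)(1-2t\gamma)]^{-1/2}$. Wrap the contour round the cut $t\ge1/(2\gamma)$ and put $s=1/(2t)$. Elliptic integrals of this kind also arise in counting specular points [Longuet-Higgins 1960].

## 4. *How rare can births and deaths be?*

For isotropic spectra the least value of $(B+D)/R$ is $1-5/(3\sqrt3)=0.0377\ldots$. Let $\rho_*$ be its infimum over all spectra with $\lambda>0$. The *cube spectrum* is the one whose standardized wavevector is uniformly distributed on the eight points $(\pm1,\pm1,\pm1)$.

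**Theorem 4.**

*(a) $\rho_*>0$.*

*(b) The cube spectrum has $(B+D)/R<0.0332$, so the isotropic bound fails in general.*

*(c) The cube spectrum minimizes $(B+D)/R$ among spectra whose three wavevector components are independent.*

*(d) Every value strictly between $\rho_*$ and $1$ occurs.*

*Proof of (a).* Below, $C_1,C_2,C_3$ are positive absolute constants. The first step is to bound $\operatorname{av}\gamma$ from below by sampling four waves.

Draw $k^0,k^1,k^2,k^3$ independently from the spectrum, and write $\mathbb E$ for the average over them. Put $e_i=k^i-k^0$ and $\Delta=\det(e_1,e_2,e_3)$. Given $n$, define $c_0,\dots,c_3$ by requiring $\sum_ic_i\phi(k^i)$, for every $\phi$, to be the determinant whose rows are the values of $(1,k_1,k_2,\phi)$ at the four points. Then

$$\sum_ic_i=0,\qquad\sum_ic_ik^i=\Delta\,n.\tag{22}$$

The mean square of such a determinant is $4!$ times the Gram determinant of the four functions (Andréief's identity), that is, $24\|\Pi_n\phi\|^2$. So the vector $y=\sum c_i\xi(k^i)$ has $\mathbb E\,yy^T=24\Sigma_1$. It can be written $y=\sqrt{24}\,\Sigma_1^{1/2}w$ with $\mathbb E\,ww^T\le I$. In the eigenbasis used for (20), $-y^TJy\le24\gamma w_3^2$. Hence

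$$24\gamma\ge\mathbb E\,(-y^TJy)_+.$$

Now $-y^TJy=\det\sum c_ik^i_\perp k_\perp^{iT}$. The matrix $\sum c_i(1,k^i)(1,k^i)^T$ has determinant $\Delta^2c_0c_1c_2c_3$. By (22) it has the form (4) with $u=\Delta n$, so by (5) its determinant also equals $\Delta^2\,y^TJy$. Therefore $-y^TJy=-c_0c_1c_2c_3$ whenever $\Delta\ne0$.

To average over $n$, fix the four points with $\Delta\neq0$, and extend $c_i(n)$ linearly to all $n\in\mathbb R^3$. By (22), $n=\sum_{i=1}^3c_ie_i/\Delta$, so $d^3n=d^3c/\Delta^2$. In the octant $c_1,c_2,c_3>0$,

$$-c_0c_1c_2c_3=c_1c_2c_3(c_1+c_2+c_3)\ge3(c_1c_2c_3)^{4/3},\qquad|n|\le\sum_{i=1}^3c_i|e_i|/|\Delta|.$$

With $P=|e_1||e_2||e_3|$, integration over this octant gives

$$4\pi\,6!\,\operatorname{av}(-c_0c_1c_2c_3)_+=\int(-c_0c_1c_2c_3)_+\,e^{-|n|}\,d^3n\ge3\,\Gamma(\tfrac73)^3\,|\Delta|^5P^{-7/3}.$$

The last expression is read as zero when $\Delta=0$.

Given $k^0$, the edges $e_i$ are independent, each with second moment matrix $I+k^0k^{0T}$. The conditional mean of $\Delta^2$ is therefore $6(1+|k^0|^2)\ge6$, and that of $P^{14/9}$ is at most $(3+|k^0|^2)^{7/3}$. Apply Hölder's inequality to $\Delta^2=(|\Delta|^5P^{-7/3})^{2/5}(P^{14/9})^{3/5}$, and then Jensen's inequality in $k^0$:

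$$\mathbb E\,|\Delta|^5P^{-7/3}\ge6^{5/2}\,\mathbb E\,(3+|k^0|^2)^{-7/2}\ge\tfrac16.$$

Altogether,

$$\operatorname{av}\gamma\ge C_1.\tag{23}$$

The second step converts (23) into a bound on $\Phi$. Put $N=\alpha+\beta+\gamma$, and for $\gamma>0$ put $\delta=\frac12\sqrt{\gamma/N}$. In (20) consider the region

$$|x_1|,|x_2|\le\delta,\qquad1\le|x_3|\le2,\qquad|x_4|\le1.$$

It has volume $16\delta^2$. On it the Gaussian density exceeds an absolute constant, and $Q_-\ge\frac34\gamma$. The uniform average of $Z^2$ over it is at least $\delta^2/3$, so that of $Z^4$ is at least $\delta^4/9$. Hence

$$\langle Z^4Q_-\rangle\ge C_2\,\gamma^4/N^3.$$

Since $\langle Z^4x_j^2\rangle=3+12a_j^2$, one also has $\langle Z^4Q\rangle\ge3N-18\gamma$. The left side averages to $3$, by (18) and (19), so $\operatorname{av}N\le1+6\operatorname{av}\gamma$. Hölder's inequality and (23) now give

$$3\Phi\ge C_2\,\frac{(\operatorname{av}\gamma)^4}{(1+6\operatorname{av}\gamma)^3}\ge C_3.\qquad∎$$

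*Proof of (b).* For the cube spectrum the third moments vanish. The matrix $H$ has zero diagonal and independent standard normal entries $h_1=H_{23}$, $h_2=H_{13}$, $h_3=H_{12}$. So

$$Q=\sum_in_i^2h_i^2-2\sum_{i<j}n_in_jh_ih_j.$$

The matrix of this form in the $h_i$ has trace $1$, vanishing principal $2\times2$ minors, and determinant $-p$, where $p=4n_1^2n_2^2n_3^2\le4/27$. The cubic in (21) is thus $p-s^2-s^3$, and $\gamma\le1/3$. Substituting $y=s\sqrt{1+s}$,

$$\Phi=\operatorname{av}\frac2\pi\int_0^{\sqrt p}\frac{y^{3/2}\,w\,dy}{\sqrt{p-y^2}},\qquad w=\frac{1}{(1+s)^{1/4}(1+\frac32s)}.\tag{24}$$

For $s\le1/3$ one has $w\le(1+\frac32s)^{-1}\le1-s\le1-\frac{\sqrt3}2y$. Beta integrals over $y$ and over the sphere give

$$I_b\equiv\operatorname{av}\frac2\pi\int_0^{\sqrt p}\frac{y^b\,dy}{\sqrt{p-y^2}}=\frac{2^{b-1}\,\Gamma(\frac{b+1}2)^4}{\pi^{3/2}\,\Gamma(\frac b2+1)\,\Gamma(\frac{3b+3}2)}.$$

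In particular $I_{3/2}=0.04217\ldots$ and $I_{5/2}=0.00908\ldots$. Therefore $\Phi\le I_{3/2}-\frac{\sqrt3}2I_{5/2}<0.03432$, and $\Phi/(1+\Phi)<0.0332$. ∎

*Proof of (c).* For independent components, the six functions $k_i$ and $k_ik_j$ $(i<j)$ are orthonormal. The entries of $M$ above the diagonal are then independent standard normal variables. Also $H_{ii}=\overline{k_i^3}\,u_i+\nu_i$, where the $\nu_i$ are centred, and are independent of each other and of those entries.

For $i=1,2,3$, multiply the row and column containing $H_{ii}$ by an independent random sign $\epsilon_i$. This leaves $X$ unchanged. The new entries above the diagonal, which include $u_i'=\epsilon_iu_i$, are again independent standard normals, and are independent of the signs. Given them, the diagonal entries $\overline{k_i^3}\,\epsilon_iu_i'+\nu_i$ are independent and centred. A determinant is affine in each diagonal entry, so the conditional mean of $X$ is the determinant with the diagonal set to zero. That is the variable $X$ of the cube spectrum. Jensen's inequality for the convex function $X\mapsto X_-$ completes the proof. ∎

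*Proof of (d).* Mixtures of standardized wavevector distributions are standardized, and $\Phi$ depends continuously on the covariance of $M$. So the values of $\Phi$ form an interval, which is unbounded above by (25) below. Any wavevector distribution can be given $\lambda>0$ by attaching an independent frequency $\omega=\pm1$. ∎

The counterexample (b) is realized by eight Schrödinger waves, $\omega=|k|^2$, at the corners of an oblique parallelepiped. By continuity it survives slight smearing into a continuous spectrum. Integrating the Taylor series of $w$ in (24) term by term gives the numerical value $(B+D)/R\approx0.0306$ for the cube.

Theorem 4 falls short of the optimal result obtained in the plane. The constant produced by the proof of (a) is extremely small, and $\rho_*$ is not determined. Theorem 2 and part (c) suggest that the cube spectrum attains $\rho_*$, but this is not proved here.

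## 5. *Checks*

Suppose that the standardized moments of $k$ up to the fourth are isotropic, with $\overline{k_x^4}=\kappa$. In two dimensions $m=0$ and $\sigma=\sqrt{\kappa-1}$, so $\Omega=\lambda\sqrt{\kappa-1}/\pi^2$. In three dimensions $\alpha=\beta=\kappa/3$ and $\gamma=2\kappa/3-1$. Since $x_1^2+x_2^2$ is exponentially distributed,

$$1+\Phi=\langle Q_+\rangle=2\alpha\,\langle e^{-\gamma x_3^2/2\alpha}\rangle=\frac23\sqrt{\frac{\kappa^3}{3(\kappa-1)}}.\tag{25}$$

For a fully isotropic spectrum, $\lambda=WK_2^{d/2}$ and $\kappa=K_4/K_2^2$. Here $W$ is the standard deviation of frequency, and $K_2,K_4$ are the moments of one unstandardized wavevector component. Equations (9) and (16) then reproduce all the rates of [Hannay 2017]. The same closed forms hold for any affine image of an isotropic spectrum. For example, every Gaussian distribution of wavevectors, however elongated or off centre, has $\kappa=3$ and $(B+D)/R=1-1/\sqrt2$.

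The optimal constant in (10) can be checked by direct counting, without (3). Take four waves of equal mean power with $k=(\pm1,\pm1)$ and $\omega=k_xk_y$, so that $\lambda=1$. Then $\psi=A_+e^{iy}+A_-e^{-iy}$, where each $A_\pm$ is a combination of $e^{i(x\mp t)}$ and its conjugate, with independent complex Gaussian amplitudes. The vortices lie where $|A_+|^2=|A_-|^2$, one for each such $x$ in every interval of $y$ of length $\pi$.

Each $|A_\pm|^2$ oscillates sinusoidally over some interval of values. Their difference is a constant plus a sinusoid in $2x$. The amplitude of this sinusoid runs from the difference of the two separate amplitudes to their sum, and back, in time $\pi/2$. So each spacetime cell $\pi\times\pi\times\pi/2$ contains one birth and one death if the two intervals interlace, and no events if they are nested or disjoint.

The ends $Y<Y'$ of either interval have a joint density of the form $(Y'-Y)\,\varpi(Y)\varpi(Y')$, with $\varpi(Y)\propto Y^{-1/2}e^{-\mathrm{const}\cdot Y}$. Given the four ends $Y_1<Y_2<Y_3<Y_4$, the relative weights of the interlaced, nested and disjoint arrangements are the three terms of the identity

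$$(Y_3-Y_1)(Y_4-Y_2)=(Y_4-Y_1)(Y_3-Y_2)+(Y_2-Y_1)(Y_4-Y_3).$$

Interlacing therefore has probability exactly $\frac12$. The rate is $\frac12\cdot2/(\pi^3/2)=2/\pi^3$, in agreement with Theorem 2.

## *Appendix A. Standardizing the spectrum*

Multiplying $\psi$ by a plane wave leaves its zeros unchanged, so one may take $\overline k=0$ and $\overline\omega=0$. Let $C=\overline{kk^T}$, which is positive definite by assumption. Write $\omega=U\cdot k+\omega'$, with the constant vector $U$ chosen to make $\overline{\omega'k}=0$. Then

$$k\cdot\mathbf r-\omega t=k'\cdot\mathbf r'-\omega't,\qquad k'=C^{-1/2}k,\qquad\mathbf r'=C^{1/2}(\mathbf r-Ut).$$

This change of coordinates preserves $t$, and hence the events and their indices. Rates per unit volume of $\mathbf r$ are $\sqrt{\det C}$ times those per unit volume of $\mathbf r'$. With $W'=\|\omega'\|$, the Schur complement formula gives

$$\lambda=W'\sqrt{\det C}.\tag{A1}$$

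Dropping the primes on $k'$, $\omega'$ and $\mathbf r'$, differentiation of (1) at the origin gives

$$f=\eta'(1),\quad\nabla g=\eta'(k),\quad g_t=-\eta'(\omega),\quad g=\eta(1),\quad\nabla f=-u,\quad\nabla\nabla g=-H-gI.\tag{A2}$$

The functions $1,k_1,\dots,k_d,\omega$ are orthogonal, and $1$ is orthogonal to the entries of $kk^T-I$. So $f$, $g$ and the components of $\nabla g$ are standard normal, and $g_t$ is normal with standard deviation $W'$. All these are independent of each other and of the pair $(u,H)$.

## *Appendix B. Justification of the starting average*

The following form of the Kac–Rice formula is used [Azaïs and Wschebor 2009, Theorems 6.2 and 6.4, Proposition 6.5]. Let $\Psi:\mathbb R^p\to\mathbb R^p$ be a Gaussian field with $C^2$ paths, whose value at each point $z$ has a nondegenerate distribution, with density $\varphi_z$. Then almost surely $\det\Psi'\ne0$ at every zero. If $Y$ is a continuous field, jointly Gaussian with $\Psi$, and $\chi$ is bounded and continuous, then for compact $K$

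$$\Big\langle\sum_{z\in K,\ \Psi(z)=0}\chi(Y(z))\Big\rangle=\int_K\big\langle|\det\Psi'(z)|\,\chi(Y(z))\;\big|\;\Psi(z)=0\big\rangle\,\varphi_z(0)\,dz.\tag{B1}$$

By monotone convergence, $\chi$ may also be the indicator of an open set.

Standardize the spectrum, write $e^{-i\theta}\psi=f^\theta+ig^\theta$, and take

$$\Psi(\theta,t,\mathbf r)=(f^\theta,\,g^\theta,\,\nabla g^\theta),\qquad p=d+2.$$

The eighth moments make $\psi$ almost surely $C^3$, by Kolmogorov's criterion applied to its third derivatives. Hence $\Psi$ is $C^2$. It is stationary in all its arguments, including $\theta$, and by (A2) its value is a standard normal vector. A point $(t,\mathbf r)$ is an event exactly when $\Psi(\theta,t,\mathbf r)=0$ for some $\theta$.

Use $\partial_\theta f^\theta=g^\theta$ and $\partial_\theta g^\theta=-f^\theta$, and drop the superscripts. At a zero of $\Psi$,

$$\Psi'=\begin{pmatrix}0&f_t&\nabla f^T\\0&g_t&0\\-\nabla f&\nabla g_t&\nabla\nabla g\end{pmatrix},\qquad|\det\Psi'|=|g_t|\,\big|\nabla f^T\operatorname{adj}(\nabla\nabla g)\nabla f\big|.\tag{B2}$$

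So almost surely, at every event, $g_t\ne0$ and $\nabla f\ne0$, and the restriction $S$ of $\nabla\nabla g$ to the hyperplane perpendicular to $\nabla f$ is nonsingular. Since $\nabla f\ne0$, each event corresponds to exactly one $\theta\in[0,\pi)$. Integrating over this range in (B1) gives (3).

To identify the type of an event, place it at the origin. The hypersurface $f=0$ has local coordinates $(y,t)$, where $y$ is the component of $\mathbf r$ perpendicular to $\nabla f$. Because $\nabla g=0$ at the event, on this hypersurface

$$g=g_t\,t+\tfrac12y^TSy+o(|t|+|y|^2).$$

The zero set of $\psi$ is therefore locally a graph $t=t(y)$, with a critical point whose Hessian is $-S/g_t$. This is nondegenerate, and its having index $j$ is an open condition on $(g_t,\nabla f,\nabla\nabla g)$. So (B1) applies to each index separately.

Finally, by (A2), conditioning on $\Psi=0$ gives $\nabla f=-u$ and $S=-H_\perp$, so that $|\det\Psi'|=|g_t||X|$. The variable $g_t$ is independent of $(u,H)$. Its sign does not affect the average, because $(u,H)$ and $(-u,-H)$ have the same distribution. Restoring the volume factor, the constant multiplying the average in (6) is

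$$\sqrt{\det C}\cdot\pi\cdot(2\pi)^{-(d+2)/2}\cdot W'\sqrt{2/\pi}=\lambda\,(2\pi)^{-(d+1)/2},$$

by (A1). This completes the proof of Theorem 1.

## *References*

Adler R J and Taylor J E 2007 *Random Fields and Geometry* (Springer).

Azaïs J-M, León J R and Wschebor M 2011 Rice formulae and Gaussian waves. *Bernoulli* **17** 170–193.

Azaïs J-M and Wschebor M 2009 *Level Sets and Extrema of Random Processes and Fields* (Wiley).

Berry M V and Dennis M R 2000 Phase singularities in isotropic random waves. *Proc. R. Soc. A* **456** 2059–2079.

Berry M V and Dennis M R 2007 Topological events on wave dislocation lines: birth and death of loops, and reconnection. *J. Phys. A* **40** 65–74.

Gayet D and Welschinger J-Y 2015 Expected topology of random real algebraic submanifolds. *J. Inst. Math. Jussieu* **14** 673–702.

Hannay J H 2017 Vortex reconnection rate, and loop birth rate, for a random wavefield. arXiv:1702.04260.

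Kurlberg P and Wigman I 2018 Variation of the Nazarov–Sodin constant for random plane waves and arithmetic random waves. *Adv. Math.* **330**; arXiv:1707.00766.

Letendre T 2016 Expected volume and Euler characteristic of random submanifolds. *J. Funct. Anal.* **270**; arXiv:1408.2107.

Longuet-Higgins M S 1960 Reflection and refraction at a random moving surface. II. *J. Opt. Soc. Am.* **50** 845–850.

Taylor A J 2017 Universal statistics of vortex tangle in three-dimensional wave chaos. arXiv:1707.05655.
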